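# A short proof that some rational homology spheres bound no definite 4-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golla and Larson proved that there are rational homology 3-spheres that bound no definite 4-manifold and are not rational homology cobordant to an integral homology sphere. We give a short, computer-free proof, using the example $S^3_5(T_{2,5})\,\#\,{-S^3_2(T_{2,3})}$. Beyond Elkies' theorem, the lattice argument consists of writing down three vectors.

## 1. Introduction

Manifolds are smooth, compact, connected and oriented. A 4-manifold is *definite* if its intersection form is positive or negative definite. No assumption is made on its first homology. We write $S^3_p(K)$ for $p$-surgery on a knot $K$, and $T_{2,q}$ for the positive $(2,q)$ torus knot.

We prove the main theorem of Golla and Larson [GL, Theorem 1.1] in the following explicit form.

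**Theorem.** *The rational homology sphere*
$$Y=S^3_5(T_{2,5})\;\#\;{-S^3_2(T_{2,3})}$$
*bounds no definite 4-manifold and is not rational homology cobordant to any integral homology sphere.*

Infinitely many further examples follow at once (§5.1).

### Previous results

- Nozaki, Sato and Taniguchi [NST] used filtered instanton Floer homology to find integral homology spheres that bound no definite 4-manifold. As reported in [GL], Frøyshov had announced examples under a restriction on torsion. Adding a lens space summand to the examples of [NST], as in §5.1, yields the Golla–Larson theorem, but this leaves all the work to instanton theory.

- Golla and Larson [GL] used Heegaard Floer correction terms, and they mention similar unpublished examples of Hedden. They first prove a rigidity theorem for lattices of determinant 2, by means of two lattice gluings, a spanning set of roots, a two-colouring of the root graph, and Bessel's inequality. Their example is the sum of three Poincaré spheres and a Seifert space with multiplicities $15,17,23$, whose correction terms are found by computer.

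- Daemi, Lidman and Miller Eismeier [DLM] showed that $mP\,\#\,{-kO}$ bounds no definite 4-manifold when $m\ge1$ and $k>8m$. Here $P$ and $O$ are the boundaries of the negative $E_8$ and $E_7$ plumbings. For odd $k$ this also yields the Golla–Larson theorem. One sign is excluded by the Owens–Strle generalization [OwS2] of Elkies' theorem, and the other by an analysis of instanton moduli spaces.

### What is new

The new ingredients are the example $Y$ and Lemma 2.

The correction terms of $Y$ come from five substitutions in the standard surgery formula. Lemma 2 replaces the rigidity theorem of [GL]. It concerns only the set of squares of characteristic covectors, so we never determine the intersection form or match covectors with particular spin$^c$ structures on $Y$. No instantons are used. The lemma also handles the original example of [GL] (§5.2), so the shorter lattice argument does not depend on changing the example.

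The plan of doubling the intersection lattice and applying Elkies' theorem comes from [GL]. Glue vectors like our $(g,3g)$, and characteristic covectors of prime-index sublattices of $\mathbb Z^m$, appear in [OwS2, §§2–3]. The proof of the Theorem uses no result of [GL], [NST] or [DLM].

## 2. Standard facts

A *lattice* is a free abelian group $L$ of finite rank with a positive definite integral symmetric bilinear form. Its dual $L^*\subset L\otimes\mathbb Q$ satisfies $|L^*/L|=\det L$. A covector $\xi\in L^*$ is *characteristic* if $\xi\cdot x\equiv x\cdot x \pmod 2$ for all $x\in L$. Put
$$E(L)=\{\,\xi\cdot\xi-\operatorname{rank}L \;:\; \xi\in L^*\text{ characteristic}\,\}.$$
Directly from the definition,
$$E(L\oplus L)=E(L)+E(L),\qquad E(L')\subset E(L)\ \text{ if }L\subset L'\text{ has finite index}. \tag{1}$$

We quote three results. The first two are also the inputs of [GL], and the third replaces their computer calculation.

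**(A) Elkies' theorem** [E]. *If $U$ is a lattice of determinant 1 and rank $m$ that is not isometric to $\mathbb Z^m$, then $E(U)$ contains a negative multiple of 8.* The divisibility by 8 is van der Blij's lemma [MH, §II.5].

**(B) Correction terms** [OSz1, Theorems 1.2 and 9.6]. *A rational homology sphere $Z$ with a spin$^c$ structure $\mathfrak t$ has an invariant $d(Z,\mathfrak t)\in\mathbb Q$. It is additive under connected sum and changes sign under orientation reversal. If $Z$ bounds a positive definite $X$, then every spin$^c$ structure $\mathfrak s$ on $X$ satisfies*
$$c_1(\mathfrak s)^2-b_2(X)\ \in\ 4d(Z,\mathfrak s|_Z)+8\mathbb Z_{\ge0}.$$

Let $D(Z)$ be the set of all the numbers $4d(Z,\mathfrak t)$, and let $L_X=H_2(X)/\mathrm{Tors}$ with its intersection form. The characteristic covectors of $L_X$ form one coset of $2L_X^*$, and $H^2(X)\to L_X^*$ is onto, so each of them is the image of some $c_1(\mathfrak s)$. Thus (B) gives
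$$E(L_X)\subset D(Z)+8\mathbb Z_{\ge0}. \tag{2}$$

**(C) The surgery formula** [OSz2, Theorem 1.2], in the form of [OwS2, Theorem 6.1]. *Let $K$ be a knot with a positive L-space surgery, for instance a positive torus knot. Write its Alexander polynomial as $a_0+\sum_{j>0}a_j(T^j+T^{-j})$, and put $t_i=\sum_{j>0}j\,a_{i+j}$. For every integer $p>0$,*
$$D(S^3_p(K))=\Big\{\frac{(p-2i)^2}{p}-1-8t_i\;:\; i\in\mathbb Z,\ 0\le i\le p/2\Big\}.$$

We also need a well-known homological count [OwS1, Lemma 2.1], whose proof we recall.

**Lemma 1.** *If a rational homology sphere $Z$ bounds $X$, then $|H_1(Z)|=t^2\,|\det L_X|$ for some integer $t$. Here $\det L_X=1$ if $b_2(X)=0$.*

*Proof.* Consider the exact sequence
$$0\to H^2(X,Z)\xrightarrow{\ \alpha\ } H^2(X)\to H^2(Z)\to H^3(X,Z)\xrightarrow{\ \beta\ } H^3(X)\to0.$$
Let $a=|\mathrm{Tors}\,H_1(X)|$ and $b=|\mathrm{Tors}\,H_2(X)|$. By duality and universal coefficients, the four groups other than $H^2(Z)$ have torsion subgroups of orders $b,a,a,b$, from left to right.

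The map $\alpha$ is injective, and modulo torsion it is the intersection form. So $t=a/b$ is an integer and $|\operatorname{coker}\alpha|=t\,|\det L_X|$. The map $\beta$ is onto with finite kernel, so $|\ker\beta|=t$. The product of these two orders is $|H^2(Z)|=|H_1(Z)|$. ∎

## 3. The lattice lemma

**Lemma 2.** *If $L$ is a lattice of determinant 2 or 10, then $E(L)+E(L)$ contains a negative integer that is not congruent to 2 modulo 8.*

*Proof.* Let $\delta=\det L$. The group $L^*/L$ has square-free order $\delta$, so it is cyclic. Choose $g\in L^*$ representing a generator, and set
$$v=(g,3g),\qquad U=(L\oplus L)+\mathbb Zv,\qquad M=(L\oplus L)+2\mathbb Zv .$$
The vector $v$ pairs integrally with $L\oplus L$, and $v\cdot v=(10g)\cdot g$ is an integer because $10g\in L$. So $U$ is a lattice. Since $v$ has order $\delta$ modulo $L\oplus L$, we have $\det U=\delta^2/\delta^2=1$. Since $\delta$ is even, $M$ has index 2 in $U$. By (1),
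$$E(U)\subset E(M)\subset E(L)+E(L).$$

Let $m$ be the rank of $U$. If $U\not\cong\mathbb Z^m$, we are done by (A).

If $U=\mathbb Z^m$, then $M$ is the kernel of a nonzero homomorphism $\mathbb Z^m\to\mathbb Z/2$. After reordering the coordinates,
$$M=\{x\in\mathbb Z^m: x_1+\dots+x_k\text{ is even}\}\quad\text{for some }k\ge1 .$$
Every $x\in M$ satisfies $x\cdot x\equiv x_{k+1}+\dots+x_m\pmod 2$. Hence both
$$(\underbrace{0,0,\dots,0}_{k},1,\dots,1)\qquad\text{and}\qquad(\underbrace{2,0,\dots,0}_{k},1,\dots,1)$$
are characteristic for $M$, so $E(M)$ contains $-k$ and $4-k$. If $-k\not\equiv2\pmod 8$, take $-k$. Otherwise $k\ge6$, and $4-k$ is negative and congruent to 6 modulo 8. ∎

## 4. Proof of the Theorem

Formula (C) gives the following values.

| $K$ | $p$ | Alexander polynomial | $t_0,t_1,\dots$ | $D(S^3_p(K))$ |
|---|---|---|---|---|
| $T_{2,3}$ | $2$ | $T-1+T^{-1}$ | $1,0$ | $-7,\ -1$ |
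| $T_{2,5}$ | $5$ | $T^2-T+1-T^{-1}+T^{-2}$ | $1,1,0$ | $-4,\ -\frac{36}5,\ -\frac45$ |

The two sets are $-4+\{\pm3\}$ and $-4+\{0,\pm\frac{16}5\}$. Both are symmetric about $-4$, which is the reason for choosing these surgeries. Subtracting gives
$$D(Y)=D(-Y)=\{\pm3\}+\{0,\pm\tfrac{16}{5}\}. \tag{3}$$

Suppose $Y$ bounds a definite 4-manifold. Reversing its orientation if necessary, we get a positive definite $X$ with boundary $Y$ or $-Y$. Since $|H_1(Y)|=10$ is square-free, Lemma 1 gives $\det L_X=10$.

By (2) and (3), every element of $E(L_X)+E(L_X)$ has the form
$$c+\tfrac{16}{5}\,j+8r,\qquad c\in\{-6,0,6\},\quad j\in\{0,\pm1,\pm2\},\quad r\in\mathbb Z_{\ge0}.$$
Such a number is an integer only if $j=0$. So the only negative integer of this form is $-6$. As $-6\equiv2\pmod 8$, this contradicts Lemma 2. Hence $Y$ bounds no definite 4-manifold.

Finally, suppose $Y$ is rational homology cobordant to an integral homology sphere $\Sigma$. Removing a neighbourhood of an arc joining the two ends of the cobordism gives a rational homology ball with boundary $Y\#{-\Sigma}$. By Lemma 1, $|H_1(Y\#{-\Sigma})|=10$ is then a square, which is false. ∎

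## 5. Complements

Nothing in this section is needed for the Theorem.

### 5.1. Infinitely many examples

For a prime $p$, let $Y_p=Y\#L(p,1)$. Suppose $Y_p$ bounds a definite $X$. Attach a 3-handle along the connected-sum sphere, and cap off the lens space with a definite plumbing of the same sign as $X$. This is possible because lens spaces bound definite plumbings of both signs. The 3-handle cobordism has $b_2=0$, and the pieces are glued along rational homology spheres. So the result is a definite manifold bounded by $Y$, which is impossible.

For distinct primes $p$ and $q$, neither $10p$ nor $100pq$ is a square. By the last paragraph of §4, the $Y_p$ represent distinct rational homology cobordism classes, none of which contains an integral homology sphere.

These manifolds are L-spaces. Indeed, surgery of slope at least $2g-1$ on a positive torus knot of genus $g$ is an L-space [OSz2], as are lens spaces and connected sums of L-spaces. Mukherjee [Mu] proved that an L-space which embeds in a closed symplectic 4-manifold bounds a definite 4-manifold. So no $Y_p$ has such an embedding. This recovers [DLM, Theorem 1] without instantons.

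### 5.2. The example of Golla and Larson

Their manifold $N$ has $H_1(N)=\mathbb Z/2$, and their computation [GL, §4] gives $D(N)=D(-N)=\{\pm7\}$. If $X$ were positive definite with boundary $\pm N$, then $\det L_X=2$ and
$$E(L_X)+E(L_X)\subset\{-14,0,14\}+8\mathbb Z_{\ge0}.$$
The negative numbers on the right are $-14$ and $-6$, and both are congruent to 2 modulo 8. So Lemma 2 also shows that $N$ bounds no definite 4-manifold.
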